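# Recovering Spacetime Geometry from Light Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chronological relation determines the conformal geometry of a spacetime that is past and future distinguishing, and it is known that neither half of that restriction can be dropped. This paper shows that the relation "a light ray runs from $p$ to $q$" does the same work under a much weaker restriction: no event receives back an open pencil of its own light rays. The first part (section 2) studies the relation and the restriction. The latter holds in all causal spacetimes, in all spacetimes of constant curvature, in Gödel spacetime, and for generic metrics on any manifold. The second part (section 3) proves that every bijection from such a spacetime to any other of the same dimension $n\ge 3$ is a conformal diffeomorphism if it preserves the relation. Neither continuity nor measurability is assumed.

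## 1 Introduction

How much of the geometry of a spacetime can be recovered from a two-place causal relation on its bare set of events? Malament (2005, section 3.3) takes up the question for the relation $\ll$ of connectibility by a future-directed timelike curve. His Proposition 3.3.1, proved in Malament (1977) on the basis of Hawking, King and McCarthy (1976), says that a $\ll$-isomorphism between past and future distinguishing spacetimes is a conformal diffeomorphism. The statement becomes false if only one of the two distinguishing conditions is kept. In the presence of closed timelike curves, $\ll$ may carry no information at all. It holds between all pairs of events in Gödel spacetime, and also in Minkowski spacetime with time rolled up.

We show that the geometry of such spacetimes is nonetheless encoded in a two-place causal relation. Write $p\rightsquigarrow q$ if a non-constant future-directed null geodesic runs from $p$ to $q$. Call an event *self-focusing* if all the light rays that leave it in some non-empty open set of directions come back to it. Our main result (Proposition 3.1.1) is this:

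> If a spacetime of dimension $n\ge3$ has no self-focusing event, then every $\rightsquigarrow$-isomorphism from it to an arbitrary $n$-dimensional spacetime is a conformal diffeomorphism.

The hypothesis covers every distinguishing spacetime, the counterexample of Malament (1977), and both examples just mentioned. It also covers generic compact spacetimes, although these always contain closed timelike curves.

Two limits should be noted. The older theorem is sharp for $\ll$, and the wider scope here comes from using a more informative relation. We do not give a new proof of that theorem, and we use Hawking's part of it. Also, our hypothesis cannot simply be omitted (section 3.6), but we do not claim that it is necessary.

Section 2 collects what we need about light rays. Section 3 reviews earlier work and proves the theorem. The reader is assumed to know basic Lorentzian geometry, as in O'Neill (1983), and the elements of Baire category, as in Kechris (1995).

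## 2 The Structure of the Light Signal Relation

### 2.1 Spacetimes and Light Rays

A *spacetime* $(M,g)$ is a smooth, connected, Hausdorff, second countable manifold of dimension $n\ge3$, with a smooth Lorentz metric and a temporal orientation. We fix an auxiliary complete Riemannian metric in which every ball of radius $10$ lies in a convex normal neighborhood.[^1]

[^1]: Start with any complete metric. Let $\lambda(p)$ be the supremum of the radii $r\le1$ for which the ball about $p$ lies in a convex normal neighborhood. This function is positive and $1$-Lipschitz. Now multiply lengths by a smooth function exceeding $60/\lambda$.

Let $N$ be the bundle of future-directed null vectors of auxiliary length $1$. We call its elements *directions*. Each fiber $N_x$ is an $(n-2)$-sphere, and a *pencil* at $x$ is a non-empty open subset of $N_x$.

The *ray* $\gamma_v:\mathbb R\to M$ is the inextendible null geodesic with initial direction $v$, parametrized by auxiliary arc length. The maps $\theta_t v=\dot\gamma_v(t)$ form a smooth flow on $N$. Rays that differ by a translation of the parameter count as the same. A ray is *closed* if its tangent field is periodic. A *multiple point* of a ray is an event through which it passes more than once. We write $\gamma(a,b)$, $\gamma[a,b]$, and so on, for images of intervals.

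Put $J=(-1,1)\setminus\{0\}$. The map $(v,t)\mapsto\gamma_v(t)$ embeds $N_x\times J$ in $M$, and we call its image the *short cone* of $x$. The map remains injective, and avoids $x$, for $0<|t|\le2$.

Three standard facts will be used repeatedly.

**(F1)** The pairs $(s,t)$ at which two rays satisfy $\gamma(s)=\delta(t)$ and $\dot\gamma(s)\ne\dot\delta(t)$ are isolated, since the tangents are then linearly independent. So rays with uncountably many common points are the same, and a non-closed ray is at a multiple point for only countably many parameter values. The set $\gamma(a,\infty)\cap\gamma(-\infty,b)$ consists of $\gamma(a,b)$, which is empty if $a\ge b$, together with some multiple points.

**(F2)** Consider a smooth family of null geodesic segments with endpoints $x$ and $y$. Let $k_0$ be a tangent at $x$, and $k_1$ its parallel transport to $y$. The energy of every segment vanishes, so the first variation formula gives
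$$g(k_0,dx)=g(k_1,dy).$$
In particular, the tangent space to a short cone is $k_1^\perp$.

**(F3)** Let $C$ be a convex normal neighborhood, and let $\Sigma_C$ be the set of pairs of distinct points joined by a future-directed null segment in $C$. It is a closed hypersurface in the complement of the diagonal of $C\times C$. Locally it separates the pairs that are timelike related in $C$ from those that are not causally related in $C$. Three points that are pairwise null related in $C$ lie on one null geodesic.

We say that a property is *generic* if it holds outside a meager set. Preimages of meager sets under continuous open maps are meager, and so are $\sigma$-compact sets of measure zero. We also need the following facts about Polish spaces (Kechris 1995, 8.38, 8.41, 14.12, 21.6).

- A map with Borel graph is Borel, and a Borel map has a continuous restriction to some dense $G_\delta$ set.
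- Analytic sets and their complements have the Baire property.
- A subset of a product that has the Baire property is meager iff its generic section is meager (the Kuratowski–Ulam theorem).

Notice that $\rightsquigarrow$ is a $\sigma$-compact subset of $M\times M$, being a continuous image of $N\times(0,\infty)$.

Our first proposition expresses the fact that two successive light signals reach an open set. For $A\subseteq M$, let $A^*$ be the set of events $x$ for which $\{(v,t)\in N_x\times J:\gamma_v(t)\in A\}$ is not meager. Clearly $A\subseteq B$ implies $A^*\subseteq B^*$.

**Proposition 2.1.1.** *If $A$ is meager, then $A^*$ is meager and $A^{**}$ is empty.*

*Proof.* The map $(v,t)\mapsto\gamma_v(t)$ is a submersion from $N\times J$ to $M$. So the first claim follows from the Kuratowski–Ulam theorem.

For the second, fix $x$. Consider the manifold of quadruples $(v,t,w,r)$ with $(v,t)\in N_x\times J$ and $(w,r)\in N_{\gamma_v(t)}\times J$, and the map $e=\gamma_w(r)$. Variations of $(w,r)$ move $e$ through the hyperplane $k_1^\perp$. By (F2), a variation of $t$ gives $g(k_1,de)=g(w,\theta_tv)\,dt$. So $e$ is a submersion on the dense open set where $w\neq\theta_tv$, and $e^{-1}(A)$ is meager. By Kuratowski–Ulam, $\gamma_v(t)\notin A^*$ for generic $(v,t)$. That is, $x\notin A^{**}$. ∎

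### 2.2 Oblique Signals

The full light cone of an event may have caustics and infinitely many sheets, and it may be dense in $M$. The next proposition allows us to count dimensions all the same. Its proof combines Sard's theorem with the device of generating functions, familiar from symplectic geometry.

**Proposition 2.2.1.** *Let $Z$ be a manifold of dimension $m\ge0$. For $i=0,\dots,m$, let $j_i:Z\to P_i$, $e_i:E_i\to P_i$ and $s_i:E_i\to\mathbb R$ be smooth maps of manifolds. Suppose $ds_i=\beta_i\circ de_i$, where $\beta_i$ is a smooth field of covectors along $e_i$. Then*
$$\{(s_0(\xi_0),\dots,s_m(\xi_m)):\text{ for some } z,\ e_i(\xi_i)=j_i(z)\text{ for all } i\}$$
*is a $\sigma$-compact set of measure zero in $\mathbb R^{m+1}$.*

*Proof.* The set is a continuous image of a closed subset of a manifold, so it is $\sigma$-compact. After covering each $E_i$ by countably many open sets and restricting $Z$, we may assume that each $P_i$ is a coordinate domain. In its coordinates put
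$$F_i(z,\xi_i)=s_i(\xi_i)+\beta_i(\xi_i)\big(j_i(z)-e_i(\xi_i)\big).$$
Where $e_i(\xi_i)=j_i(z)$, we have $F_i=s_i$, and the derivative of $F_i$ in $\xi_i$ is $ds_i-\beta_i\circ de_i=0$. If this holds for every $i$, the map $(F_0,\dots,F_m)$ on $Z\times\prod E_i$ has rank at most $m$. So the set consists of critical values, and Sard's theorem applies. ∎

Let us say that $z$ is *obliquely linked* to the ray $\delta$ at $s$ if $z=\gamma_w(t)$ for some $t\ne0$ and some $w\in N_{\delta(s)}$ other than $\dot\delta(s)$. If $z\rightsquigarrow\delta(s)$ and there is no such link, then $z\in\delta(-\infty,s)$. The same holds with past and future exchanged.

**Proposition 2.2.2.** *The following hold in any spacetime.*

1. *Let $\delta_0,\dots,\delta_n$ be rays, not necessarily distinct. For generic $(s_0,\dots,s_n)$, no event is obliquely linked to every $\delta_i$ at $s_i$.*
2. *If $z\rightsquigarrow\delta(s)$ for a non-meager set of $s<b$, then $z\in\delta(-\infty,b)$. If $\delta(s)\rightsquigarrow z$ for a non-meager set of $s>a$, then $z\in\delta(a,\infty)$.*

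*Proof.* Given $\delta$, let $E$ be the manifold of triples $(s,w,t)$ as in the definition, and put $e=\gamma_w(t)$. By (F2),
$$g(k_1,de)=g(w,\dot\delta(s))\,ds.$$
The coefficient on the right is not zero, because $w$ and $\dot\delta(s)$ are non-proportional null vectors. So Proposition 2.2.1 applies. With $Z=M$ it gives (1). With $Z=\{z\}$ it shows that $z$ is obliquely linked to $\delta$ at only a meager set of parameters, which gives (2). ∎

We also need to know how rays from a single event can meet again.

**Proposition 2.2.3.** *Fix an event $x$ and a ray $\delta$. A generic $v\in N_x$ has the following property. Whenever $t\neq0$ and the event $z=\gamma_v(t)$ lies on $\delta$, all rays in some pencil about $v$ pass through $z$, at parameters with the sign of $t$.*

*Proof.* For compact intervals $I,I'$ with rational endpoints, the set
$$B(I,I')=\{u\in N_x:\gamma_u(I)\cap\delta(I')\ne\emptyset\}$$
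is closed. A generic $v$ lies on the boundary of none of these sets, and is not one of the countably many directions in which $\delta$ passes through $x$.

Suppose $\gamma_v(t)=\delta(s)$ for such a $v$. The two tangents are independent. So, by the implicit function theorem, two of the $n$ coordinate equations $\gamma_u(t')=\delta(s')$ determine $(t',s')$ as a smooth function of $u$ near $v$, uniquely within a small rational box $I\times I'$ about $(t,s)$. Since $v$ is interior to $B(I,I')$, this function satisfies all $n$ equations near $v$. As $x$ is fixed, (F2) gives $g(k_1,\dot\delta(s'))\,ds'=0$. Hence $s'$ is constant near $v$. ∎

### 2.3 Self-Focusing

An event $p$ is *self-focusing* if there is a pencil $V$ at $p$ such that $p\in\gamma_v(0,\infty)$ for every $v\in V$. A spacetime is *non-self-focusing* if it has no such event. The condition allows closed timelike curves through every point. It even allows closed null geodesics through every point. We use it only through the next proposition.

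**Proposition 2.3.1.** *In a non-self-focusing spacetime:*

1. *For generic $v\in N$, the ray $\gamma_v$ is not closed.*
2. *If $z\in\gamma_v(-\infty,1)\cap\gamma_v(-1,\infty)$ for a non-meager set of $v\in N_x$, then $z=x$.*

*Proof.* (1) The periodic directions form an $F_\sigma$ set. It has no interior, since it contains no pencil.

(2) Suppose $z\ne x$. At most one $v$ has $z\in\gamma_v[-1,1]$. So a non-meager set of directions reach $z$ at both a negative and a positive parameter. By Baire's theorem there are a pencil $V$ and compact intervals $I\subset(-\infty,0)$ and $I'\subset(0,\infty)$, of length $1$, with $z\in\gamma_v(I)\cap\gamma_v(I')$ for all $v\in V$.

Segments of length $1$ are injective. So the parameter $a(v)\in I$ at which $\gamma_v$ meets $z$ is unique, and hence continuous in $v$. The map $v\mapsto\theta_{a(v)}v$ from $V$ to $N_z$ is injective for the same reason: a ray from $z$ meets $x$ at most once with parameter in $-I$. By invariance of domain, the image of this map is a pencil at $z$. Each of its rays returns to $z$, which is a contradiction. ∎

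The condition is easy to check in examples, and it is generic.

**Proposition 2.3.2.** *A spacetime is non-self-focusing in each of these cases:*

1. *it has no closed causal curves;*
2. *its null geodesics have no conjugate points, as in any spacetime of constant curvature;*
3. *it is the metric product of a Lorentzian manifold with a spacelike line, as Gödel spacetime is.*

*Proof.* Case (1) is immediate. In case (2), $(v,t)\mapsto\gamma_v(t)$ is an immersion of $N_p\times(0,\infty)$, so only countably many directions return to $p$. In case (3), every pencil contains a direction with non-zero component along the line, and the coordinate on the line is strictly monotone along the corresponding ray. ∎

**Proposition 2.3.3.** *Fix a manifold $M$ and a nowhere vanishing vector field $\tau$. Consider the Polish space of smooth Lorentz metrics for which $\tau$ is timelike, with the topology of $C^\infty$ convergence on compact sets. A generic metric in this space is non-self-focusing.*[^2]

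[^2]: Bauermeister (2026) uses perturbations supported on separate rays in a closely related way, to remove multiple null connections between events. We include a short proof of the statement needed here. It plays no role in the proof of the main theorem.

*Proof.* Suppose $g_0$ has a self-focusing event $p$. Take $n+1$ directions from the pencil and follow each to its first return. Two of these loops cannot share a tangent direction at interior points: tracing them backward would show that their initial directions agree, or that one of them returned earlier. So, by (F1), each loop has a point that lies on no other.

Let $h_i$ be a Riemannian metric multiplied by a non-negative bump function which is positive at the chosen point of the $i$-th loop, and whose compact support misses the other loops. Parametrize the loops affinely on $[0,1]$.

We can choose an open neighborhood $\mathcal N$ of $g_0$, and relatively compact neighborhoods $Q_i\subset TM$ of the initial vectors, with this property. For $g\in\mathcal N$, every $g$-geodesic $c$ whose initial vector lies in a fixed neighborhood $Q_i'$ of $\overline{Q_i}$ is defined on $[0,1]$, misses the support of $h_j$ for $j\ne i$, and has $\int h_i(\dot c,\dot c)>0$. Let $\mathcal K$ be the set of $g\in\mathcal N$ that have null loops with initial vectors in $\overline{Q_0},\dots,\overline{Q_n}$, all based at one event. It is closed in $\mathcal N$.

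Given $g\in\mathcal N$, consider $g_\lambda=g+\sum\lambda_jh_j$ for small $\lambda\in\mathbb R^{n+1}$. Geodesics starting in $Q_i'$ depend only on $\lambda_i$. Let $E_i$ be the manifold of pairs $(\lambda_i,\xi)$ with $\xi\in Q_i'$ null for $g_i=g+\lambda_ih_i$. Let $e_i=(x,y):E_i\to M\times M$ give the endpoints of the corresponding geodesic $c$. Differentiating its vanishing energy gives
$$\tfrac12\Big(\int_0^1 h_i(\dot c,\dot c)\Big)\,d\lambda_i=g_i(\dot c(0),dx)-g_i(\dot c(1),dy).$$
Apply Proposition 2.2.1 with $s_i=\lambda_i$, $Z=M$, and $j_i$ the diagonal map. It shows that $g_\lambda\notin\mathcal K$ for almost all small $\lambda$. So $\mathcal K$ is nowhere dense.

By second countability, countably many of the sets $\mathcal N\times\prod Q_i$ cover all the configurations of a metric and $n+1$ loops with which we could have begun. The corresponding sets $\mathcal K$ contain every metric with a self-focusing event. ∎

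## 3 Recovering Global Geometric Structure from Light Signals

### 3.1 Signal Isomorphisms

Let $(M,g)$ and $(\overline M,\bar g)$ be spacetimes. A bijection $\phi:M\to\overline M$ is a *signal isomorphism* if, for all $p$ and $q$,
$$p\rightsquigarrow q\iff\phi(p)\rightsquigarrow\phi(q).$$
Conformal diffeomorphisms that preserve temporal orientation are examples. Are there others?

For Minkowski spacetime the answer goes back to Alexandrov (1967) and Zeeman (1964), and Mori and Šemrl (2024) have treated even non-bijective maps. The results known to us for general curved spacetimes need a causality condition or some topological information.

Levichev (1987) showed that Malament's theorem also holds for the relation $<$ of connectibility by a causal curve, which is the transitive closure of $\rightsquigarrow$. Parrikar and Surya (2011) removed the assumption of equal dimension. Minguzzi (2009) showed that $<$ is generated by the horismos relation, which holds when $p<q$ but not $p\ll q$. In each case the recovery of the geometry requires a distinguishing spacetime, as it does in the recent work of Braun (2025). Indeed, the horismos relation is empty when $\ll$ holds between all pairs.

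Closer to our setting, Huang (1998) proved that bijections of a strongly causal spacetime that preserve null geodesics in both directions are conformal. Another theorem of Malament (1977) needs no causality condition, but it takes the whole class of continuous timelike curves as given. Finally there is the following result, which assumes continuity, and which we shall use.

> **Hawking's theorem.** Let $f$ be a homeomorphism between spacetimes of dimension $n\ge3$. If $f$ and $f^{-1}$ take future-directed null geodesics to future-directed null geodesics, up to continuous reparametrization, then $f$ is a smooth conformal diffeomorphism.

See Hawking, King and McCarthy (1976, Theorem 5), and Minguzzi (2019, section 4) for a treatment in general dimension.

Here is our result.

**Proposition 3.1.1 (Signal Recovery Theorem).** *Let $(M,g)$ be a non-self-focusing spacetime of dimension $n\ge3$, and let $(\overline M,\bar g)$ be any spacetime of dimension $n$. Then every signal isomorphism $\phi:M\to\overline M$ is a smooth diffeomorphism that preserves temporal orientation and satisfies $\phi^*\bar g=\Omega^2g$ for a smooth positive function $\Omega$.*

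The difficulty is that $\rightsquigarrow$ does not say how long a signal has traveled. Events joined by a short segment in $M$ might have images joined only by a ray that has wound many times through $\overline M$. Nor are there small causal diamonds from which to build neighborhoods.

We proceed in four steps. We show that $\phi$ is measurable in the sense of Baire (section 3.2), that it is continuous on a dense open set (3.3), that it is conformal wherever it is continuous (3.4), and that it is continuous everywhere (3.5). The passage from measurability to continuity follows a pattern familiar for group homomorphisms (Kechris 1995, section 9.C). The idea of studying discontinuities by following null geodesics through them comes from Malament (1977).

In sections 3.2–3.5, $M$, $\overline M$ and $\phi$ are as in the theorem. Bars mark objects that belong to $\overline M$.

### 3.2 Measurability

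We begin with a single ray.

**Proposition 3.2.1.** *If $\delta$ is a non-closed ray in $M$, then $\phi\circ\delta$ is a Borel map.*

*Proof.* By Proposition 2.2.2(1), the terms of a generic sequence of real numbers form a dense set $D$ such that no event is obliquely linked to $\delta$ at $n+1$ different members of $D$. It follows that
$$z\in\delta(-\infty,b)\iff z\rightsquigarrow\delta(d)\text{ for at least } n+1 \text{ values } d\in D \text{ with } d<b.$$
The condition on the right is preserved by $\phi$. So the set $H_b=\phi(\delta(-\infty,b))$ is $\sigma$-compact.

Now suppose $\delta(s)$ is not a multiple point. Then $\phi(\delta(s))$ is the unique event that lies in $H_b$ for exactly those rational $b$ that exceed $s$. This describes the graph of $\phi\circ\delta$ by a Borel condition, apart from countably many $s$. ∎

Next we use countably many rays as detectors, and locate an event by the signals it exchanges with them.

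**Proposition 3.2.2.** *There is a dense $G_\delta$ set $G\subseteq M$ such that $\phi|_G$ is continuous.*

*Proof.* Let $\mathcal U$ be the set of pairs $(x,u)\in M\times N$ for which there are $s\in(-1,1)$ and $(v,t)\in N_x\times J$ with
$$\gamma_u(s)=\gamma_v(t),\qquad\theta_su\ne\theta_tv.$$
The whole configuration lies in a convex normal neighborhood, so $(s,v,t)$ is unique by (F3). The ray $\gamma_u$ is transverse to the short cone there. Hence $\mathcal U$ is open, and $(s,v,t)$ depends smoothly on $(x,u)$. For fixed $x$, the map $u\mapsto(v,t)$ is open and onto $N_x\times J$, since the point of intersection can be moved freely along the cone.

Given $x$ and a sequence $(u_i)$ in $N$, call $i$ *active* if $(x,u_i)\in\mathcal U$. For active $i$, let $(s_i,v_i,t_i)$ be the associated data, and put $y_i=\gamma_{u_i}(s_i)$. Say that the sequence *locates* $x$ if $x$ is the only event $z$ such that, for all active $i$,
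$$z\rightsquigarrow y_i\ \text{ if } t_i>0,\qquad y_i\rightsquigarrow z\ \text{ if } t_i<0. \tag{1}$$

We claim that each fixed $x$ is located by a generic sequence. A generic sequence has the following properties, where all indices are active.

- (a) The $v_i$ are distinct, and the pairs $(v_i,t_i)$ are dense in $N_x\times J$.
- (b) No event is obliquely linked to $\gamma_{v_i}$ at $t_i$ for $n+1$ different $i$.
- (c) For $j\neq i$, the direction $v_j$ has the property in Proposition 2.2.3 with $\delta=\gamma_{v_i}$.

Property (a) is clear. Properties (b) and (c) amount to countably many coanalytic conditions on finite tuples of pairs $(v_i,t_i)$. These conditions are generic by Propositions 2.2.2(1) and 2.2.3 and the Kuratowski–Ulam theorem. They remain generic when pulled back by the open map $u\mapsto(v,t)$.

Suppose that $z\neq x$ satisfies (1). By (b), for all but finitely many active $i$, the ray $\gamma_{v_i}$ passes through $z$, before $t_i$ if $t_i>0$ and after $t_i$ if $t_i<0$. At most one of these rays does so with parameter in $[-1,1]$. Discard it. The others meet $z$ at a parameter whose sign is opposite to that of $t_i$.

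Take one of them as $\delta$ in (c). Then each remaining $v_j$ lies in a pencil whose rays all meet $z$ at parameters of sign opposite to $t_j$. By (a), there is a dense open set of $v\in N_x$ with $z\in\gamma_v(-\infty,0)$, and another with $z\in\gamma_v(0,\infty)$. This contradicts Proposition 2.3.1(2), and proves the claim.

The relation "$(u_i)$ locates $x$" is coanalytic. By Kuratowski–Ulam and Proposition 2.3.1(1), there is therefore a single sequence, with every $\gamma_{u_i}$ non-closed, that locates all $x$ in some dense $G_\delta$ set $G_0$.

For $x\in G_0$, the event $\phi(x)$ is the unique solution of (1) in $\overline M$, with $\phi(\gamma_{u_i}(s_i(x)))$ in place of $y_i$. By Proposition 3.2.1, these are countably many Borel conditions on $x$ and the unknown. So $\phi|_{G_0}$ has a Borel graph. It is thus Borel, and has a continuous restriction to a dense $G_\delta$ subset. ∎

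### 3.3 Continuity on a Dense Open Set

We shall twice use an elementary observation. Suppose that $D$ is dense in $M$ and that, for every $x$ in an open set $O$, we have $\phi(x_k)\to\phi(x)$ whenever $x_k\in D$ and $x_k\to x$. Then $\phi$ is continuous on $O$, by a diagonal argument.

**Proposition 3.3.1.** *The map $\phi$ is continuous on a dense open subset of $M$.*

*Proof.* Call $x$ *tame* if $\phi(x_k)\to\phi(x)$ whenever $x_k\in G$ and $x_k\to x$. It suffices to find a dense open set of tame events. All points of $G$ are tame. Put $B=M\setminus G$. By Proposition 2.1.1, $G\setminus B^*$ is dense. Since $\phi|_G$ is continuous, tameness may be tested with sequences from that set.

Each triple $(v,s,t)\in N\times(-1,0)\times(0,1)$ determines a *middle point* $\gamma_v(0)$ and two *outer points* $\gamma_v(s)$ and $\gamma_v(t)$. Call a non-empty open box $W=V\times S\times T$ of triples a *window* if some compact subset $\overline R$ of the signal relation of $\overline M$ contains both pairs
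$$\big(\phi\gamma_v(s),\,\phi\gamma_v(0)\big),\qquad\big(\phi\gamma_v(0),\,\phi\gamma_v(t)\big) \tag{2}$$
whenever $(v,s,t)\in W$ has all three of its points in $G$.

The triples with all three points in $G$ form a dense $G_\delta$ set, on which the pairs (2) vary continuously. The signal relation of $\overline M$ is an increasing union of compact sets. So, by Baire's theorem, every non-empty open set of triples contains a window.

*Claim.* Let $W$ be a window, and suppose the set $W_x$ of its triples with middle point $x$ is non-empty. If a generic triple in $W_x$ has tame outer points, then $x$ is tame.

To see this, let $x_k\in G\setminus B^*$ converge to $x$. For large $k$, a dense set of triples in $W_{x_k}$ have their outer points in $G$. So the events $\phi(x_k)$ eventually lie in a compact set. Pass to any convergent subsequence, with limit $\phi(z)$.

Every triple $(v,s,t)\in W_x$ is a limit of triples in $W_{x_k}$ with all their points in $G$. If its outer points are tame, we can pass to the limit in (2) and obtain
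$$\gamma_v(s)\rightsquigarrow z\rightsquigarrow\gamma_v(t).$$
By Kuratowski–Ulam, for generic $v\in V\cap N_x$ this holds for generic $s\in S$ and $t\in T$. Proposition 2.2.2(2) then gives $z\in\gamma_v(-1,\infty)\cap\gamma_v(-\infty,1)$, and Proposition 2.3.1(2) gives $z=x$. The claim follows.

We apply it twice. The middle points of all windows fill a dense open set $U_0$. By the claim, every point of $U_0\setminus B^*$ is tame.

Now consider only the windows whose outer points all lie in $U_0$. Their middle points again fill a dense open set, say $U_1$. Let $x\in U_1$. Since $B^{**}$ is empty, a generic point of the short cone of $x$ is outside $B^*$. So, in one of these windows, a generic triple with middle point $x$ has its outer points in $U_0\setminus B^*$. By the claim, $x$ is tame. ∎

### 3.4 From Continuity to Conformal Structure

Say that $\phi$ *matches* a ray $\gamma$ with a ray $\bar\gamma$ on an open interval $I$ if $\phi\circ\gamma=\bar\gamma\circ h$ on $I$, where $h$ is continuous and injective. A match on any interval, however short, controls the entire ray.

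**Proposition 3.4.1.** *Suppose $\phi$ matches $\gamma$ with $\bar\gamma$ on $I$.*

1. *If $h$ is increasing, then for all $s\in I$,*
$$\phi(\gamma(-\infty,s))=\bar\gamma(-\infty,h(s)),\qquad\phi(\gamma(s,\infty))=\bar\gamma(h(s),\infty).$$
*In particular, $\phi(\gamma(\mathbb R))=\bar\gamma(\mathbb R)$.*
2. *If $\gamma$ is not closed, then $h$ is increasing and $\bar\gamma$ is not closed.*

*Proof.* Let $a<b$ be in $I$. By Proposition 2.2.2(2), $z\in\gamma(-\infty,b)$ iff $z\rightsquigarrow\gamma(s)$ for all $s$ in some non-empty open subinterval of $(a,b)$. The same description applies in $\overline M$. Hence
$$\phi(\gamma(-\infty,b))=\bar\gamma\big(-\infty,\max\{h(a),h(b)\}\big).$$
This and its time reverse give (1).

If $h$ is decreasing, or if $\bar\gamma$ is closed, the right side does not depend on $b$. Then $\gamma(s)$ is a multiple point for all $s>a$ in $I$, and $\gamma$ is closed by (F1). ∎

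We can now rule out the possibility that short signals correspond only to long ones. The light cones of different events on one ray touch without crossing, and a homeomorphism preserves that fact.

**Proposition 3.4.2.** *If $\phi$ is continuous on an open set $U$, then $\phi(U)$ is open, and $\phi:U\to\phi(U)$ is a conformal diffeomorphism that preserves temporal orientation.*

*Proof.* By invariance of domain, $\phi|_U$ is a homeomorphism onto an open set. The remaining claims are local. So we work in a convex normal neighborhood $C\subseteq U$ whose image lies in a convex normal neighborhood $\overline C$. Let $N_0$ be the set of directions $v$ over $C$ such that $\phi$ matches $\gamma_v$ with some ray on an interval about $0$. The first two steps show that every non-empty open set $V$ of directions over $C$ has a non-empty open subset contained in $N_0$.

*Step 1: finding a smooth sheet.* Take the open part of $\Sigma_C$ consisting of pairs with initial direction in $V$, and let $P$ be its image under $\phi\times\phi$. Then $P$ is a topological manifold of dimension $2n-1$. It lies in the image of the map
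$$\bar e:\overline N\times(0,\infty)\to\overline M\times\overline M,\qquad \bar e(w,t)=(\bar\gamma_w(0),\bar\gamma_w(t)),$$
whose domain also has dimension $2n-1$.

That domain is a countable union of compact sets of two kinds: those on which $d\bar e$ is nowhere injective, and those contained in an open set that $\bar e$ embeds. By Baire's theorem, the image of one of them contains a non-empty open subset $P_1$ of $P$.

It cannot be of the first kind. By (F3), $P_1$ separates a small coordinate ball about any of its points. Take a coordinate segment joining the two sides. It meets $P_1$, and so do all nearby parallel segments. So the linear projection $L$ to $\mathbb R^{2n-1}$ along the segment maps the part of $P_1$ in the ball onto a set with interior. But that set would consist of critical values of $L\circ\bar e$, contrary to Sard's theorem.

So $P_1$ lies in a smooth hypersurface $\bar e(E)$, where $E$ is open and embedded by $\bar e$. It is open there, by invariance of domain. We can therefore choose small open sets $O_1,O_2\subseteq C$ such that
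$$(\phi\times\phi)\big(\Sigma_C\cap(O_1\times O_2)\big)=\bar e(E)\cap\big(\phi(O_1)\times\phi(O_2)\big)$$
is a non-empty subset $\overline\Sigma$ of $P_1$.

Each pair in $\overline\Sigma$ is joined by a preferred null segment, the one that comes from $E$, and this segment depends smoothly on the pair. By (F2), the tangent space to $\overline\Sigma$ is given by $\bar g(k_0,dx)=\bar g(k_1,dy)$. So each slice of $\overline\Sigma$ with fixed first point is a smooth hypersurface with tangent space $k_1^\perp$.

*Step 2: touching cones.* Let $(p,q)\in\Sigma_C\cap(O_1\times O_2)$, with initial direction $v$. For small $s$, let $K_s$ be the intersection of $O_2$ with the future light cone of $\gamma_v(s)$ in $C$. All the $K_s$ contain $q$.

If $s>0$, then $K_s$ lies in the causal future of $p$ in $C$. If $s<0$, it misses the chronological future of $p$ in $C$. In either case it misses one of the two sides of $K_0$ near $q$. Hence the smooth hypersurface $\phi(K_s)$ misses one side of the smooth hypersurface $\phi(K_0)$ near their common point $\phi(q)$. The two must be tangent there.

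It follows that the preferred segments from the events $\phi(\gamma_v(s))$ all arrive at $\phi(q)$ in the same direction. Their lengths vary continuously with $s$. So $v\in N_0$. As $(p,q)$ varies, these directions fill a non-empty open subset of $V$. Thus $N_0$ contains a dense open set of directions over $C$.

*Step 3: all null segments.* Let $\gamma[a,b]\subset C$ be a segment of a non-closed ray with $\dot\gamma(a),\dot\gamma(b)\in N_0$. By Step 2 and Proposition 2.3.1(1), the endpoints of such segments are dense in $\Sigma_C$.

By Proposition 3.4.1 and (F1), the rays matched with $\gamma$ near $a$ and near $b$ are one and the same non-closed ray $\bar\gamma$. If $\bar a$ and $\bar b$ are the corresponding parameters, then
$$\phi\big(\gamma(a,\infty)\cap\gamma(-\infty,b)\big)=\bar\gamma(\bar a,\infty)\cap\bar\gamma(-\infty,\bar b).$$
By (F1), $\bar a<\bar b$, and the sets $\phi(\gamma[a,b])$ and $\bar\gamma[\bar a,\bar b]$ differ by a countable set. Both are compact, and their non-empty relatively open subsets are uncountable. So they are equal. In particular $\bar\gamma[\bar a,\bar b]$ lies in $\overline C$, and its endpoints form a pair in $\Sigma_{\overline C}$.

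By continuity and injectivity, $\phi\times\phi$ maps all of $\Sigma_C$ into $\Sigma_{\overline C}$. By (F3), $\phi$ then takes future-directed null segments in $C$ onto future-directed null segments.

At each $p\in C$ this induces a continuous injection $N_p\to\overline N_{\phi(p)}$. These are spheres of the same dimension $n-2\geq1$, so the injection is onto. Hence $\phi^{-1}$ also preserves future-directed null geodesics in $\phi(C)$. Hawking's theorem completes the proof. ∎

### 3.5 Continuity Everywhere

From now on, let $U$ be the largest open set on which $\phi$ is continuous. We know that $U$ is dense and that $\phi$ is conformal there. Let $\Phi$ be the induced map on directions over $U$.

**Proposition 3.5.1.** *Suppose that $\gamma_v(s)$ and $\gamma_v(t)$ lie in $U$, for some $v\in N_x$ and $-1<s<0<t<1$. Then $x\in U$.*

*Proof.* The events $x$ that satisfy the hypothesis form an open set. So, by the observation at the start of section 3.3, it suffices to show that $\phi(x_k)\to\phi(x)$ whenever $x_k\in U$ and $x_k\to x$.

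Keep $s$ and $t$ fixed. The hypothesis holds for all $v$ in some pencil $V$ at $x$. Take any $v\in V$, and let $\bar\gamma$ be the ray with initial direction $\Phi(\theta_sv)$. By Proposition 3.4.1(1),
$$\phi(\gamma_v[s,\infty))=\bar\gamma[0,\infty), \tag{3}$$
and $\phi(\gamma_v(t))=\bar\gamma(T)$ for some $T>0$.

Choose directions $v_k\to v$ whose rays $\gamma_k$ are not closed. Take their base points $\tilde x_k\in U$ so near to $x_k$ that the distance from $\phi(\tilde x_k)$ to $\phi(x_k)$ tends to zero. For large $k$, let $\bar\gamma_k$ be the ray with initial direction $\Phi(\theta_sv_k)$. By Proposition 3.4.1(2), it is not closed, so it has only countably many multiple points. Sliding $v_k$ slightly along its own ray changes $\bar\gamma_k$ only by a translation of the parameter. We may therefore assume that $\phi(\tilde x_k)$ is not a multiple point of $\bar\gamma_k$.

The rays $\bar\gamma_k$ converge to $\bar\gamma$ uniformly on $[0,T]$. So $\bar\gamma_k(T)\in\phi(U)$ for large $k$, and near the parameter $T$ the ray $\bar\gamma_k$ is matched, by an increasing map, with some ray of $M$. By Proposition 3.4.1(1), that ray has the same image as $\gamma_k$. By (F1), it is $\gamma_k$. Let $r_k$ be the parameter that corresponds to $T$. Then
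$$\phi\big(\gamma_k(s,\infty)\cap\gamma_k(-\infty,r_k)\big)=\bar\gamma_k(0,\infty)\cap\bar\gamma_k(-\infty,T). \tag{4}$$

The right side is uncountable, so $r_k>s$. Moreover,
$$\gamma_k(r_k)=\phi^{-1}(\bar\gamma_k(T))\longrightarrow\gamma_v(t),$$
and $\gamma_v(t)$ is not on the segment $\gamma_v[s,0]$. So $r_k>0$ for large $k$. Thus $\phi(\tilde x_k)$ belongs to the set (4). Not being a multiple point, it lies in $\bar\gamma_k(0,T)$.

It follows that the sequence $\phi(x_k)$ is relatively compact, and that all its limit points lie in $\bar\gamma[0,T]$. If $\phi(z)$ is one of them, (3) gives $z\in\gamma_v[s,\infty)$. The same argument with past and future exchanged gives $z\in\gamma_v(-\infty,t]$. Both conclusions hold for every $v\in V$. By Proposition 2.3.1(2), $z=x$. ∎

*Proof of Proposition 3.1.1.* The set $F=M\setminus U$ is closed and nowhere dense. Let $x\in F$. By Proposition 3.5.1, the two closed sets
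$$\{v\in N_x:\gamma_v(-1,0)\subseteq F\},\qquad\{v\in N_x:\gamma_v(0,1)\subseteq F\}$$
cover $N_x$. One of them has interior, so $x\in F^*$.

Thus $F\subseteq F^*$, and hence $F\subseteq F^{**}$. But $F^{**}$ is empty, by Proposition 2.1.1. So $U=M$, and Proposition 3.4.2 gives the result. ∎

### 3.6 The Role of the Hypotheses

We close with three remarks.

(1) Some restriction on focusing is needed. Take $(\mathbb R/2\pi\mathbb Z)\times S^{n-1}$ with the metric of the Einstein static universe, and regard $S^{n-1}$ as the unit sphere in $\mathbb R^n$. Every event is self-focusing, and
$$(t,a)\rightsquigarrow(t',a')\iff\cos(t'-t)=a\cdot a'.$$
So $(0,a)$ and $(\pi,-a)$ exchange signals with exactly the same events. The map that swaps these two and fixes everything else is a discontinuous signal isomorphism. (Compare Lester 1982.)

(2) The restriction $n\geq3$ is needed too. In null coordinates on two-dimensional Minkowski spacetime, $(u,v)\mapsto(f(u),v)$ is a signal isomorphism for every increasing homeomorphism $f$ of $\mathbb R$.

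On the other hand, equality of the two dimensions was first used in section 3.4. If both spacetimes are non-self-focusing and of dimension at least three, it need not be assumed. Proposition 3.3.1 then applies to both $\phi$ and $\phi^{-1}$, and a continuous injection of an open set cannot lower dimension.

(3) The direction of the signals was used essentially. It provided the half-rays in Proposition 3.2.1, on which the rest of the proof depends. The theorem says nothing about bijections that preserve only the symmetric relation of being joined by a light ray.
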